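# Black Hole Chemistry with Running Extra Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study charged AdS black holes in the instanton compactification of the eight-dimensional Einstein–Yang–Mills–Maxwell theory, allowing the size of the internal space to vary outside the horizon. This removes the earlier restriction to equal electric and magnetic charges. For all charges and positive temperatures, we prove that a static, spherically symmetric black hole of least Gibbs free energy exists. The mass saved by the running modulus is a convex function of the entropy. As a result, the Small/Large transition occurs for every charge ratio throughout the range known for equal charges. For unequal charges it takes place at a strictly higher temperature, excludes strictly more black hole sizes, and survives beyond the equal-charge critical point. We then bound the jump of the thermodynamic volume and prove that larger extra dimensions lower the transition temperature. For a small, purely electric or magnetic charge, the running multiplies the leading shift from the Hawking–Page temperature by $\sqrt{3/5}$. All results include the full backreaction.

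## 1 Introduction

In black hole chemistry, a negative cosmological constant acts as a pressure and the mass as an enthalpy [1]. Charged AdS black holes then undergo a Small/Large transition of Van der Waals type [2, 3]. Its coexistence curve is known exactly for the Reissner–Nordström–AdS (RN–AdS) black hole [4], and more recently for the Kerr–AdS and Kerr–Newman–AdS black holes [5, 6].

Kim, Ho, Hyun and Song [7] obtained the pressure from the stabilized size $\mathcal X_s$ of four compact dimensions. They found that increasing $\mathcal X_s$ lowers the transition temperature and widens the range of excluded black hole sizes. Their analysis keeps the size modulus constant. Since the Maxwell invariant sources the modulus, this requires equal electric and magnetic charges, and the metric is then RN–AdS. Every other charge ratio, including a purely electric charge, makes the modulus run. This case was left open in [7].

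Scalar hair can change the phase structure considerably. For charged black holes, this has been studied using exact solutions for special potentials [8–10] and numerically [11]. We know of no exact black hole with a running modulus for the potential of [7]. Closest to our method is the work of Hao and Yu [12] on neutral black holes. They minimize the free energy over spherical exteriors and show, under a positive energy assumption, that hair leaves the Hawking–Page phase diagram unchanged. In our charged problem, hairy black holes dominate at every temperature.

In this work, we treat an arbitrary charge ratio without solving the field equations explicitly. Let $\ell$ be the AdS$_4$ radius, and define

$$
Q^2=Q_e^2+Q_m^2>0,\qquad \kappa=\frac{Q_e^2-Q_m^2}{Q^2},\qquad q=\frac Q\ell .
$$

The case of [7] is $\kappa=0$. There the transition exists for $q<1/6$, occurs at $\pi\ell T=t_0$, and connects the horizon radii $a\ell$ and $b\ell$, where

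$$
t_0=\sqrt{1-2q},\qquad a=\tfrac12\big(t_0-\sqrt{1-6q}\big),\qquad b=\tfrac12\big(t_0+\sqrt{1-6q}\big). \tag{1}
$$

We call a black hole *dominant* if it has the least Gibbs free energy among the static, spherically symmetric black holes of the reduced theory with the same temperature and charges. We prove the following.

1. A dominant black hole exists for all charges and all $T>0$. Its modulus runs exactly when $\kappa\ne0$.
2. For $\kappa\neq0$ and $q\le1/6$, there is a first-order transition at a temperature $T_*$. The coexisting radii $r_s$, $r_l$ and the temperature obey
$$
r_s<a\ell\le b\ell<r_l<\ell,\qquad t_0<\pi\ell T_*\le1-\frac{(1-a)\,q}{\sqrt{1+2\kappa^2/3}}+\frac{q^2}{2}. \tag{2}
$$
The transition persists for $q$ slightly above $1/6$.
3. For $|\kappa|=1$, we have $\pi\ell T_*=1-\sqrt{3/5}\,q+o(q)$ as $q\to0$ in a given vacuum. A constant modulus would give $1-q+O(q^2)$.
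4. At fixed $Q_e$ and $Q_m$, the temperature $T_*$ decreases strictly with $\mathcal X_s$ throughout $q\le1/6$. If the conserved eight-dimensional charges are fixed instead, the same holds for $q\le1/8$.

Section 2 constructs the free energy functional. Section 3 derives the phase transition and the excluded sizes. Section 4 uses the thermodynamic volume to determine the dependence on the extra dimensions, and Section 5 concludes. The existence proof and an inequality for the electromagnetic energy are given in the appendices.

## 2 Reduced Action and Free Energy Functional

This section expresses the Gibbs free energy as a functional of the horizon radius and the modulus profile.

### 2.1 Reduced action

We start from the Einstein-frame action derived in [7] for $\mathbb S^4$, $\mathbb{CP}^2$, and $\mathbb S^2\times\mathbb S^2$ with equal radii:

$$
\mathcal I=\frac1{16\pi G_4}\int d^4x\sqrt{-g}\,\Big[R-\ell_e^2\mathcal X^2\mathcal F^2-3(\partial\ln\mathcal X)^2-V\Big],\qquad
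V=\frac{2\mathbf s}{L^2\mathcal X^2}-\frac1{L^2\mathcal X^3}+\frac{\ell_H^2}{L^4\mathcal X^4}.
$$

Here $\mathbf s/L^2$ is the eight-dimensional cosmological constant, with $\mathbf s=0,\pm1$, and $\ell_H^2$ measures the instanton number. As in [7], we treat $\ell_H$ as continuous. The AdS vacuum satisfies $\ell_H^2=L^2\mathcal X_s(3-4\mathbf s\mathcal X_s)/4$ with $4\mathbf s\mathcal X_s<1$. Its radius and pressure are

$$
\ell^2=12\beta L^2\mathcal X_s^3,\qquad \mathsf P_{\rm th}=\frac{3}{8\pi G_4\ell^2},\qquad \beta\equiv\frac2{1-4\mathbf s\mathcal X_s}>0. \tag{3}
$$

In particular, $d\ln\ell/d\ln\mathcal X_s=1+\beta/4$. Setting $\mathcal X=\mathcal X_se^u$ and $z=e^{-u}$, we find

$$
V=\frac6{\ell^2}(U-1),\qquad U=(1-z^2)^2+\beta z^2(1-z)^2\ge0. \tag{4}
$$

With $x=r/\ell$, a static, spherically symmetric solution has the form

$$
ds^2=-\sigma^2N\,d\tau^2+\frac{dr^2}N+r^2d\Omega^2,\qquad
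\ell_e\mathcal X_s\,\mathcal F=\frac{Q_e\sigma z^2}{r^2}\,d\tau\wedge dr+Q_m\sin\theta\,d\theta\wedge d\varphi .
$$

The charges are normalized as they appear in the four-dimensional metric, and these are the quantities held fixed in [7]. The Maxwell equations are satisfied. The remaining independent equations are

$$
\sigma'=\tfrac32xu'^2\sigma,\qquad(\sigma xN)'=\sigma K,\qquad 3(\sigma x^2Nu')'=-\sigma\,\partial_uK, \tag{5}
$$

where a prime denotes $d/dx$ and

$$
K=1+3x^2(1-U)-\frac W{x^2},\qquad W=\frac{Q_e^2z^2+Q_m^2z^{-2}}{\ell^2}.
$$

Convexity of the exponential gives $W\ge q^2e^{-2\kappa u}$.

By a black hole we mean a solution that is smooth up to a nondegenerate horizon $x_h>0$ and has $N>0$ outside it. At infinity we require $\sigma\to1$, $u\to0$, and the normalizable falloff $\int^\infty x^4u'^2dx<\infty$. The dimensionless mass and temperature are

$$
m\equiv\frac{2G_4M}\ell=\lim_{x\to\infty}(x+x^3-xN),\qquad t\equiv\pi\ell T=\frac{\sigma K}{4x}\bigg|_{x_h}.
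$$

### 2.2 Free energy functional

We eliminate the metric in the standard way [13]. The first equation in (5) gives

$$
\sigma(x)=\exp\Big(-\frac32\int_x^\infty\bar x\,u'^2\,d\bar x\Big). \tag{6}
$$

Since $1-\sigma=o(x^{-3})$, the second gives $m=A+\mathcal V+\mathcal E$, with

$$
A=x_h+\int_{x_h}^\infty(1-\sigma)\,dx,\qquad
\mathcal V=x_h^3+\int_{x_h}^\infty3x^2(1-\sigma+\sigma U)\,dx,\qquad
\mathcal E=\int_{x_h}^\infty\frac{\sigma W}{x^2}\,dx. \tag{7}
$$

All the integrands are nonnegative.

We now use (6) and (7) off shell. A *configuration* is a radius $x_h>0$ together with a locally absolutely continuous function $u$ on $(x_h,\infty)$, such that $u(\infty)=0$, $\sigma>0$ and $m<\infty$. Its free energy is

$$
F(x_h,u)=m-2tx_h^2 .
$$

On a black hole of temperature $t$, this equals $2G_4(M-TS)/\ell$. If we move the horizon outward to $x$ and keep the profile, we obtain

$$
F(x,u)-F(x_h,u)=\int_{x_h}^x\sigma K\,d\bar x-2t(x^2-x_h^2). \tag{8}
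$$

Appendix A proves the following statement.

*For every $t>0$, each minimizing sequence of $F$ has a subsequence whose horizon radii converge to the radius of a minimizer. Every minimizer is a black hole of temperature $t$.*

Every black hole is a configuration, so the dominant black holes are exactly the minimizers of $F$.

The constant profile $u=0$ has the RN–AdS mass $m_0(x_h)=x_h+x_h^3+q^2/x_h$. A small, compactly supported $u$ changes the mass by $-2\kappa q^2\int u\,x^{-2}dx$ at first order. Thus, for $\kappa\neq0$, every dominant black hole has $m<m_0(x_h)$ and a running modulus.

For $\kappa=0$ we have $W\ge q^2$, and (5) gives $(xN)'\le1+3x^2-q^2/x^2$. Every black hole then has $m\ge m_0(x_h)$, with equality only for $u\equiv0$. This proves result 1. It also shows that no hairy solution displaces the equal-charge black holes of [7].

### 2.3 Scaling relations

Following [13], consider the dilation $(x_h,u(x))\to(\lambda x_h,u(x/\lambda))$. It sends $F$ to

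$$
\lambda A+\lambda^3\mathcal V+\lambda^{-1}\mathcal E-2t\lambda^2x_h^2 .
$$

For a dominant black hole, this function has a minimum at $\lambda=1$. Its first and second derivatives give

$$
A+3\mathcal V-\mathcal E=4tx_h^2,\qquad m\ge\tfrac43A. \tag{9}
$$

The first relation can also be written as

$$
2\mathcal V=\tfrac12m+2tx_h^2-A,\qquad \mathcal E=\tfrac34F-\tfrac12(A-tx_h^2). \tag{10}
$$

Since $m\le m_0(x_h)$, we have $\mathcal E\le q^2/x_h$. Therefore

$$
t\ge t_{\rm RN}(x_h)\equiv\frac14\Big(\frac1{x_h}+3x_h-\frac{q^2}{x_h^3}\Big). \tag{11}
$$

Finally, Appendix B shows that every black hole satisfies

$$
A\,\mathcal E\ge\mu^2q^2,\qquad \mu^2\equiv\frac1{1+2\kappa^2/3}\ge\frac35. \tag{12}
$$

## 3 Phase Transition and Excluded Sizes for Unequal Charges

In this section, we compare the dominant black holes with the RN–AdS family. Unless stated otherwise, $q\le1/6$ and $\kappa\ne0$.

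### 3.1 Constant modulus

The numbers in (1) satisfy

$$
a+b=t_0,\qquad ab=q,\qquad a^2+4ab+b^2=1,\qquad a\le1/\sqrt6\le b .
$$

The free energy of the constant profile is

$$
F(x,0)=2qt_0+f(x)-2(t-t_0)x^2,\qquad f(x)=\frac{(x-a)^2(x-b)^2}{x}. \tag{13}
$$

This displays the known RN–AdS transition [4]. Since $f'=4x(t_{\rm RN}-t_0)$, we have $t_{\rm RN}(x)>t_0$ for $x>b$. We call a black hole *small* if $x_h\le a$ and *large* if $x_h\ge b$.

### 3.2 Convexity of the mass saved by the modulus

Take any configuration with horizon radius $1$, and set $\alpha=A-1\ge0$, $\nu=\mathcal V-1\ge0$ and $\gamma=q^2-\mathcal E$. Dilate it to radius $x=\sqrt w$, so that $w$ is proportional to the entropy. The mass that it saves relative to $m_0(x)$ is

$$
\phi(w)=\gamma w^{-1/2}-\alpha w^{1/2}-\nu w^{3/2}.
$$

Direct differentiation gives

$$
4w^2\phi''=3\phi+4\alpha\sqrt w . \tag{14}
$$

Hence $\phi$ is strictly convex wherever it is positive. Because $\sqrt w\,\phi$ is nonincreasing, the set where $\phi>0$ is empty or an interval starting at $w=0$. It follows that $\phi_+=\max(\phi,0)$ is convex for all $w>0$. Taking the supremum over profiles, we conclude that *the greatest mass the modulus can save is a convex function of the entropy.*

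We now show that no dominant black hole has $a\le x_h\le b$. Suppose one does, and let $\phi$ belong to its profile. Then $\phi(x_h^2)>0$, since $\kappa\ne0$. The function

$$
\psi(w)=\phi_+(w)+2(t-t_0)w
$$

is convex, and $\psi''>0$ near $x_h^2$. By (13), the quantity $2qt_0+f(x)-\psi(x^2)$ is the smaller of the free energies of the dilated and constant profiles. It must therefore have a global minimum at $x_h$. There are three cases.

- If $a<x_h<b$, then $f(x_h)>0$ and $\psi(x_h^2)\le\max\{\psi(a^2),\psi(b^2)\}$. One endpoint has lower free energy.
- If $a<b$ and $x_h$ is an endpoint, then $f'(x_h)=0$ forces $\psi'(x_h^2)=0$. Thus $\psi$ is strictly larger at the other endpoint, which has lower free energy.
- If $a=b=x_h$, then $f'=f''=0$ there and again $\psi'=0$. The second derivative of the free energy is $-4x_h^2\psi''<0$.

Each case is a contradiction, so the closed interval $[a,b]$ is excluded at every temperature.

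### 3.3 The Small/Large transition

Dominant radii are ordered by temperature. Indeed, if $x_1$ and $x_2$ are dominant at $t_1$ and $t_2$, adding the two minimality inequalities gives $(t_2-t_1)(x_2^2-x_1^2)\ge0$.

For $t\le t_0$, equation (11) rules out $x_h>b$, so the dominant black holes are small. Next suppose that a dominant black hole has $x_h<1$. Using (8) at $x=1$ and $\sigma K\le1+3x^2$, we get

$$
2t(1-x_h^2)\le2-x_h-x_h^3<2(1-x_h^2).
$$

Hence every dominant black hole with $t\ge1$ has $x_h\ge1$.

Let $t_*=\pi\ell T_*$ be the supremum of the temperatures at which a small black hole dominates. Only small black holes dominate below $t_*$, and only large ones above it. Minimizers at temperatures tending to $t_*$ have bounded radii, so they form a minimizing sequence at $t_*$. Approaching from both sides and using Appendix A, we find a small and a large dominant black hole at $t_*$. The entropy jumps between them, so the transition is of first order. Their coexistence also implies

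$$
t_0<t_*<1 .
$$

The transition survives beyond $q=1/6$. Fix $\kappa\ne0$, and suppose that $x_h=1/\sqrt6$ were dominant for a sequence $(q_n,\beta_n)\to(1/6,\beta)$. By (11) and the bound $t<1$, the temperatures have a subsequence with a positive limit. The mass is affine in $q^2$ and $\beta$ with nonnegative coefficients, so these configurations form a minimizing sequence for the limiting parameters. Appendix A then gives a dominant black hole with $x_h=1/\sqrt6$ at $q=1/6$, contrary to Section 3.2.

Thus this radius is excluded for all parameters near $(1/6,\beta)$. The dominant radius lies below it at low temperature, by (11), and above it for $t\ge1$. The preceding argument again gives a first-order jump. At fixed charges, the transition is therefore already present for extra dimensions smaller than the critical size found in [7].

### 3.4 Transition temperature and width of the excluded range

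Let $F_*$ be the free energy at coexistence. For the small black hole, $t_*<1$ and $x_h\le A$ imply

$$
A+\mathcal V-2t_*x_h^2\ \ge\ A-x_h^2(2-x_h)\ \ge\ A(1-x_h)^2 .
$$

Together with (12), this gives

$$
F_*\ge A(1-a)^2+\mathcal E\ge2(1-a)\mu q. \tag{15}
$$

On the other hand, $F_*\le F(1,0)=2(1-t_*)+q^2$. This proves the upper bound on $T_*$ in (2).

If the large black hole had $x_h\ge1$, then (11) would give

$$
F_*\le m_0(x_h)-2t_{\rm RN}(x_h)\,x_h^2=\tfrac12\big(x_h-x_h^3+3q^2/x_h\big)\le q/4 .
$$

This contradicts (15), whose right side exceeds $0.9q$. Hence $r_l<\ell$, which completes result 2.

The excluded range of radii therefore has a width $\Delta r$ satisfying

$$
\sqrt{\ell^2-6Q\ell}<\Delta r<\ell. \tag{16}
$$

The lower bound is the exact width for equal charges, and both bounds increase with $\mathcal X_s$. Since $(\ell+4Q)(\ell-2Q)>\ell^2$ for $\ell\ge6Q$, the width grows strictly whenever an enlargement of the internal space raises $\ell$ by at least $4Q$.

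### 3.5 Small electric or magnetic charge

For $|\kappa|=1$, the upper bound on $T_*$ is sharp to first order in $q$. To see this, we use the profile of the asymptotically flat dilaton black hole [14] as a trial function:

$$
x=\rho^{3/5}(\rho-k)^{2/5},\qquad e^{-\kappa u}=(1-k/\rho)^{2/5},\qquad \rho\ge1,\quad 0<k<1 .
$$

It satisfies $d^2x/d\rho^2=-\frac32x(du/d\rho)^2$, so $\sigma=d\rho/dx$. Equation (7) gives $A=1-2k/5$ and $\mathcal E=q^2$.

Replacing $|u|$ by $\max(|u|-\delta,0)$ makes the support compact and $\mathcal V$ finite. By dominated convergence, $A$ and $\mathcal E$ return to the values above as $\delta\to0$. For every $\eta>0$, we thus have a fixed profile with $A\mathcal E\le(3/5+\eta)q^2$. Dilating it by $\lambda=\sqrt{\mathcal E/A}=O(q)$ yields, at fixed $\beta$,

$$
F_*\le2\sqrt{3/5+\eta}\;q+O(q^3).
$$

The large black hole has $F_*\ge x_h(1-2t_*x_h+x_h^2)\ge b(1-t_*^2)$. As $q\to0$, both $b$ and $t_*$ tend to $1$. Combining these estimates with (2), we obtain result 3:

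$$
\pi\ell T_*=1-\sqrt{\tfrac35}\;\frac Q\ell+o(Q/\ell). \tag{17}
$$

## 4 Thermodynamic Volume and the Size of the Extra Dimensions

By the Clausius–Clapeyron relation, the direction in which $T_*$ moves is set by the jump of the thermodynamic volume. With a running modulus, this volume is no longer $4\pi r_h^3/3$, so the sign of the jump has to be proved.

### 4.1 Thermodynamic volume with a running modulus

Fix $T$, the charges, and a configuration $C=(r_h,u(r))$ in physical units. The function $g(C;\mathcal X_s)=\ell F$ then depends on $\mathcal X_s$ only through the coefficients $\ell^{-2}$ and $\beta\ell^{-2}\propto\mathcal X_s^{-3}$. From (3), (4) and (7),

$$
-\frac{\partial g}{\partial\ln\mathcal X_s}=\Big(2+\frac\beta2\Big)\ell J,\qquad
J=\mathcal V+\frac{\beta(2-\beta)}{4+\beta}\,\mathcal W,\qquad
\mathcal W=\int_{x_h}^\infty3x^2\sigma z^2(1-z)^2dx. \tag{18}
$$

The volume conjugate to $\mathsf P_{\rm th}$ is therefore $\mathsf V_{\rm th}=\frac{4\pi}3\ell^3J$.

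Since $U\ge(1+\beta)z^2(1-z)^2$, we have $(1+\beta)\mathcal W\le\mathcal V-x_h^3$. Also $8\beta(2-\beta)<(4+\beta)(1+\beta)$, because $9\beta^2-11\beta+4>0$. Together with $J\ge\mathcal V-\beta\mathcal W$, these give

$$
x_h^3\le J\le\tfrac98\mathcal V-\tfrac18x_h^3. \tag{19}
$$

### 4.2 The jump of the volume

Let $\kappa\neq0$ and $q\le1/6$. A large dominant black hole has $J>b^3$ by (19). We now show that a small dominant black hole with $t\ge t_0$ has $J<b^3$.

Write $x=x_h<a$ and $m_b=m_0(b)=2qt_0+2t_0b^2$. Comparison with the constant profile at radius $b$ gives

$$
2t(b^2-x^2)\le m_b-m. \tag{20}
$$

*Case $3x^2>b^2$.* Substituting (20) for $t$ in (10), we find

$$
2\mathcal V\le\frac m2-A+\frac{x^2(m_b-m)}{b^2-x^2}.
$$

The total coefficient of $m$ is negative. By (9), we may therefore replace $m$ by $4x/3$ and $A$ by $x$. The identities of Section 3.1 give

$$
m_b=\tfrac43b+\tfrac23b(b-a)^2\le\tfrac43b+\tfrac23b(b-x)^2 .
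$$

Consequently,

$$
2\mathcal V\le\frac x3-\frac{2x(b-x)(1-bx)}{3(b+x)}\le\frac x3\le2b^2x .
$$

Equation (19) now gives $J\le(9b^2x-x^3)/8<b^3$.

*Case $3x^2\le b^2$.* We substitute (20) for $m$ in (10) and use $t\ge t_0$. This gives

$$
2\mathcal V\le qt_0-(A-3t_0x^2). \tag{21}
$$

We claim that $A-3t_0x^2\ge q/9$.

First, $F\le F(b,0)\le2q$ and $tx^2\le A$. Thus (10) gives $\mathcal E\le3q/2$, and (12) gives $A\ge2q/5$.

Second, $1-4t_0x=a^2+4ab+b^2-4x(a+b)$. This polynomial increases with $a$ for $a\ge x$, and it equals $b^2-3x^2\ge0$ at $a=x$. Hence $t_0x\le1/4$, and

$$
3t_0x^2\le\min\{3A/4,\;3A^2\}.
$$

If $A\ge1/12$, then $A-3t_0x^2\ge1/48\ge q/8$. If $A<1/12$, then $A-3t_0x^2\ge3A/4\ge3q/10$. This proves the claim.

Equation (21) now yields $2\mathcal V\le\frac89qt_0=\frac89ab(a+b)\le\frac{16}9b^3$. By (19), $J<b^3$ in this case as well.

We have shown that dominant black holes with $t\ge t_0$ satisfy

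$$
J_{\rm small}<b^3<J_{\rm large}. \tag{22}
$$

### 4.3 Larger extra dimensions lower the transition temperature

We use a finite-difference form of the Clausius–Clapeyron relation, which does not assume that $T_*$ is differentiable. Fix a size $\mathcal X_s$, set $T=T_*(\mathcal X_s)$, and let $\mathcal X_s'\to\mathcal X_s$ within the interval $q\le1/6$. The integrals in (7) stay bounded on dominant configurations. Uniformly over those configurations,

$$
g(C;\mathcal X_s)-g(C;\mathcal X_s')=\Big(2+\frac\beta2\Big)\ell\,\big[J(C)+o(1)\big]\ln\frac{\mathcal X_s'}{\mathcal X_s}, \tag{23}
$$

where $J$ may be evaluated at either size. If $C$ is dominant at $(\mathcal X_s,T)$ and $C'$ at $(\mathcal X_s',T)$, minimality gives

$$
g(C';\mathcal X_s)-g(C';\mathcal X_s')\ \ge\ g(C;\mathcal X_s)-g(C;\mathcal X_s'). \tag{24}
$$

Suppose that $T_*(\mathcal X_s')\ge T$ along a sequence $\mathcal X_s'\downarrow\mathcal X_s$. We can choose $C'$ small and $C$ a fixed large black hole. The equal-charge transition temperature $T_0=t_0/(\pi\ell)$ decreases with $\mathcal X_s$, because $d\ln T_0/d\ln\ell=-1+q/(1-2q)<0$. Thus $T>T_0(\mathcal X_s')$, and (22) applies to $C'$. Equations (23) and (24) give $J(C')\ge J(C)-o(1)$. This contradicts (22), since $b$ is continuous.

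Similarly, suppose that $T_*(\mathcal X_s')\le T$ along a sequence $\mathcal X_s'\uparrow\mathcal X_s$. We choose $C'$ large and $C$ a fixed small black hole. Then $J(C')\le J(C)+o(1)$, which again contradicts (22).

At every point of the interval, $T_*$ is therefore smaller immediately to the right and larger immediately to the left. Hence it is strictly decreasing. For $\kappa=0$ the same conclusion follows from $T_*=T_0$.

### 4.4 Fixed eight-dimensional charges

The four-dimensional gauge coupling depends on $\mathcal X_s$. If we fix the conserved fluxes of $\mathcal X^2{*\mathcal F}$ and $\mathcal F$, then $Q_e\propto\mathcal X_s^{-1}$ and $Q_m\propto\mathcal X_s$. The charges can be equal at only one value of $\mathcal X_s$, so this ensemble cannot be studied with a constant modulus.

Now $d\ln q/d\ln\mathcal X_s=-(1+\beta/4+\kappa)<0$, so the condition $q\le1/8$ defines an interval of sizes. On this interval,

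$$
\frac{d\ln T_0}{d\ln\mathcal X_s}=-\Big(1+\frac\beta4\Big)+\frac{q}{1-2q}\Big(1+\frac\beta4+\kappa\Big)<0 .
$$

Let $\mathcal E_e$ and $\mathcal E_m$ be the electric and magnetic parts of $\mathcal E$. In (18), $J$ is replaced by

$$
\hat J=J+\frac4{4+\beta}(\mathcal E_e-\mathcal E_m),\qquad\text{so that}\qquad|\hat J-J|\le\mathcal E .
$$

A small dominant black hole has $2tx_h^2\le A$, and hence $\mathcal V+\mathcal E\le F$. For $t\ge t_0$ and $q\le1/8$, this gives

$$
\hat J_{\rm small}\le\tfrac98F\le\tfrac94qt_0\le\tfrac{9\sqrt3}{64}<\tfrac14 .
$$

In the same range $b>2/3$, so

$$
\hat J_{\rm large}\ge b^3-\frac{q^2}b>\tfrac8{27}-\tfrac3{128}>\tfrac14 .
$$

Both estimates also hold at $\kappa=0$. The argument of Section 4.3 applies with $1/4$ in place of $b^3$. This completes result 4.

## 5 Conclusion and Discussion

We have extended the charged black hole chemistry of [7] from equal charges to every charge ratio. The decrease of the transition temperature with the size of the internal space holds over the whole range $Q\le\ell/6$, for each sign of the eight-dimensional cosmological constant. Table 1 compares the two situations.

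**Table 1. The Small/Large transition with a constant and a running modulus.**

| | Constant modulus ($\kappa=0$) | Running modulus ($\kappa\neq0$) |
|---|---|---|
| First-order transition | $q<1/6$ | $q\le1/6$ and an interval above it |
| Excluded $r_h/\ell$ | $(a,b)$ | an open interval containing $[a,b]$ |
| $\pi\ell T_*$ | $\sqrt{1-2q}$ | strictly between $\sqrt{1-2q}$ and $1$ |
| $\pi\ell T_*$ at small $q$ | $1-q$ | $1-\sqrt{3/5}\,q$ for $\kappa=\pm1$ |

With a constant modulus, the extra dimensions only set the parameters of the usual RN–AdS phase diagram. With a running modulus, they change the diagram itself. In particular, the factor $\sqrt{3/5}$ in (17) is fixed by the gauge and kinetic couplings that four compact dimensions produce, and it does not depend on $\beta$.

The convexity argument is not special to this compactification. It uses only the scaling of the three terms in (7) and the signs $\alpha,\nu\ge0$. It therefore applies to the mass functional of any number of neutral moduli with positive kinetic terms, provided the vacuum minimizes the potential.

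Several questions remain. We compared only static, spherically symmetric solutions of the reduced theory, and did not consider rotation or dependence on the internal coordinates. We have not located the new critical point or ruled out further transitions within the small and large phases. The bounds (16) give growth of the excluded range over finite changes of $\mathcal X_s$, but not monotonicity at each point. Finally, for fixed eight-dimensional charges, monotonicity of $T_*$ remains open for $q>1/8$.

## Appendix A. Existence of the Dominant Black Hole

### A.1 Compactness

Fix $t>0$. Since $F\ge x_h+x_h^3-2tx_h^2$, the functional is bounded below, and a minimizing sequence $(x_n,u_n)$ has bounded radii and masses. The functions $\sigma_n$ are monotone. By Helly's theorem, we may assume that $x_n\to x_0\ge0$ and $\sigma_n\to\bar\sigma$ pointwise on $(x_0,\infty)$.

Equation (8) implies

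$$
\liminf_{n\to\infty}\int_{x_n}^x\sigma_nK_n\,d\bar x\ge2t(x^2-x_0^2). \tag{25}
$$

Using $K_n\le1+3x^2$ and the monotonicity of $\sigma_n$, we deduce

$$
\bar\sigma(x)\ge\frac{2t(x+x_0)}{1+x^2+xx_0+x_0^2}>0. \tag{26}
$$

Next, consider the identity

$$
\int_x^\infty3\bar x^2(1-\sigma_n)\,d\bar x=\frac32\int_x^\infty(\bar x^3-x^3)\,\sigma_n\,\bar x\,u_n'^2\,d\bar x. \tag{27}
$$

Its left side is bounded by the mass. With (26), it bounds $\int x^4u_n'^2dx$ on every closed half-line in $(x_0,\infty)$. A subsequence of $u_n$ therefore converges uniformly on these half-lines to a function $u$ with $u(\infty)=0$, and the derivatives converge weakly.

Let $\sigma$ and $K$ be built from $u$. Weak lower semicontinuity of $\int xu'^2dx$ on each interval shows that $h=\sigma/\bar\sigma$ is nonincreasing and $h\ge1$.

### A.2 The limit is a minimizer

Set $\bar Y(x)=\int_{x_0}^x\bar\sigma K\,d\bar x$. We apply Fatou's lemma to the nonnegative functions $1+3x^2-\sigma_nK_n$. Together with (25), it gives

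$$
\bar Y(x)\ge2t(x^2-x_0^2),\qquad \liminf_{n\to\infty} m_n\ge x_0+x_0^3+\int_{x_0}^\infty(1+3x^2-\bar\sigma K)\,dx .
$$

For $x_0<c<d$, integration by parts yields

$$
\int_c^d(\sigma-\bar\sigma)K\,dx=\big[(h-1)\bar Y\big]_c^d-\int_c^d\bar Y\,dh\ \ge\ -h(c)\bar Y(c).
$$

Moreover, $h(c)\bar Y(c)\le c+c^3-x_0-x_0^3$, which tends to zero as $c\to x_0$. Thus replacing $\bar\sigma$ by $\sigma$ cannot increase the mass, and $F(x_0,u)\le\inf F$.

It remains to exclude $x_0=0$. In that case, $\bar Y>0$ gives points $c_j\to0$ at which $K>0$. At these points $q^2e^{-2|u|}\le W\le2c_j^2$ for large $j$, so $|u(c_j)|\ge\ln(1/c_j)-O(1)$. The Cauchy–Schwarz inequality gives

$$
\int_{c_j}^1xu'^2dx\ge\frac{\big(u(c_j)-u(1)\big)^2}{\ln(1/c_j)}\ge\ln(1/c_j)-O(1).
$$

Hence $\bar\sigma(c_j)\le\sigma(c_j)=O(c_j^{3/2})$, which contradicts (26). Therefore $x_0>0$, and $(x_0,u)$ is a minimizer.

### A.3 Regularity

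Let $(x_h,u)$ be any minimizer, and set $Y=\int_{x_h}^x\sigma K\,d\bar x$. Equation (8) gives $Y\ge2t(x^2-x_h^2)$. As in (26), $\sigma$ has a positive limit at $x_h$. Thus $u'$ is square integrable near the horizon, and $u$ is continuous there.

For a smooth variation $\delta u$ with compact support in $[x_h,\infty)$, equation (6) gives $\delta\sigma=-3\sigma\int_x^\infty\bar xu'\delta u'\,d\bar x$. It follows that

$$
\delta F=\int_{x_h}^\infty\big(3xYu'\,\delta u'-\sigma\,\partial_uK\,\delta u\big)\,dx .
$$

The value of $\delta u$ at the horizon is free, so stationarity implies

$$
u'(x)=-\frac1{3x}\,\frac{\int_{x_h}^x\sigma\,\partial_uK\,d\bar x}{\int_{x_h}^x\sigma K\,d\bar x}.
$$

After division by $x-x_h$, both integrals are averages of continuous functions, and the lower one is at least $4tx_h$. Thus $u$ is $C^1$ up to the horizon. Iterating shows that it is smooth.

With $N=Y/(\sigma x)$, all the equations (5) hold and $N>0$ outside the horizon. The normalizable falloff follows from (27). Finally, we vary $x_h$, extending $u$ inward as a constant. This gives $\sigma K=4tx_h$ at the horizon. The horizon is therefore nondegenerate, and its temperature is $t$.

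## Appendix B. A Lower Bound on the Electromagnetic Energy

We prove (12). It implies $G_4M\ge\mu Q$, which for $|\kappa|=1$ has the form of the dilatonic Bogomol'nyi bound [15]. Sections 3 and 4 need the stronger product form.

Introduce the coordinate $\varrho=\int_{x_h}^x\sigma\,d\bar x$, let $\xi=\ln x$, and denote $d/d\varrho$ by a dot. The first equation in (5) becomes $\ddot\xi+\dot\xi^2+\frac32\dot u^2=0$. Hence

$$
\frac d{d\varrho}\big(\varrho-\varrho^2\dot\xi\big)=(1-\varrho\dot\xi)^2+\frac32\varrho^2\dot u^2 .
$$

At infinity, $\varrho=x-A+o(1)$ and $\dot\xi=1/(\sigma x)$, so $\varrho-\varrho^2\dot\xi\to A$. The right side therefore integrates to $A$.

Set $\chi=\xi+\kappa u$. The Cauchy–Schwarz inequality gives, pointwise,

$$
(1-\varrho\dot\chi)^2\le\Big(1+\frac23\kappa^2\Big)\Big[(1-\varrho\dot\xi)^2+\frac32\varrho^2\dot u^2\Big].
$$

Thus $\int_0^\infty(1-\varrho\dot\chi)^2d\varrho\le A/\mu^2$. From $W\ge q^2e^{-2\kappa u}$, we also have $\int_0^\infty e^{-2\chi}d\varrho\le\mathcal E/q^2$.

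The function $\varrho\,e^{-\chi}$ vanishes at the horizon and tends to $1$ at infinity. Therefore

$$
1=\int_0^\infty e^{-\chi}(1-\varrho\dot\chi)\,d\varrho\le\frac{\sqrt{A\mathcal E}}{\mu q},
$$

which is (12).

## References

[1] D. Kastor, S. Ray and J. Traschen, "Enthalpy and the Mechanics of AdS Black Holes," Class. Quant. Grav. **26**, 195011 (2009) [arXiv:0904.2765].

[2] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, "Charged AdS black holes and catastrophic holography," Phys. Rev. D **60**, 064018 (1999) [arXiv:hep-th/9902170].

[3] D. Kubizňák and R. B. Mann, "P-V criticality of charged AdS black holes," JHEP **07**, 033 (2012) [arXiv:1205.0559].

[4] E. Spallucci and A. Smailagic, "Maxwell's equal area law for charged Anti-deSitter black holes" [arXiv:1305.3379].

[5] H.-M. Cui and Z.-Y. Fan, "Analytical approach to criticality of AdS black holes" [arXiv:2506.20959].

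[6] B.-H. Lee, H. Lee and S. Thakur, "Complex spinodals and supercritical crossovers in Kerr-Newman-AdS$_4$ black holes" [arXiv:2610.24978].

[7] K. K. Kim, J. Ho, S. Hyun and T. Song, "Black Hole Chemistry Knows Extra Dimensions" [arXiv:2502.12687].

[8] D. Astefanesei, R. B. Mann and R. Rojas, "Hairy Black Hole Chemistry" [arXiv:1907.08636].

[9] D. Astefanesei, P. Cabrera, R. B. Mann and R. Rojas, "Extended phase space thermodynamics for hairy black holes" [arXiv:2304.09203].

[10] F. Simovic, K. Scavennec, D. Kubizňák and R. B. Mann, "Phase Structure and Thermodynamic Geometry of STU Black Holes" [arXiv:2611.20328].

[11] G. Guo, P. Wang, H. Wu and H. Yang, "Thermodynamics and Phase Structure of an Einstein-Maxwell-scalar Model in Extended Phase Space" [arXiv:2107.04467].

[12] P.-X. Hao and Z.-f. Yu, "Positive Energy and the Maximum Entropy of AdS Black Holes" [arXiv:2612.50912].

[13] M. Heusler and N. Straumann, "Scaling arguments for the existence of static, spherically symmetric solutions of self-gravitating systems," Class. Quant. Grav. **9**, 2177 (1992).

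[14] G. W. Gibbons and K. Maeda, "Black holes and membranes in higher-dimensional theories with dilaton fields," Nucl. Phys. B **298**, 741 (1988); D. Garfinkle, G. T. Horowitz and A. Strominger, "Charged black holes in string theory," Phys. Rev. D **43**, 3140 (1991).

[15] G. W. Gibbons, D. Kastor, L. A. J. London, P. K. Townsend and J. Traschen, "Supersymmetric self-gravitating solitons," Nucl. Phys. B **416**, 850 (1994) [arXiv:hep-th/9310118].
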